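\documentclass[pra,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\mathrm{Tr}\,}

\begin{document}

\title{Optimal states of a non-Markovian bath: from squeezing to exponentially small errors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The initial state of a bosonic bath can be used to protect an open quantum system. Uniform squeezing of a non-Markovian bath raises the fidelity of adiabatic evolution and state transmission, and the best strength for squeezing direction $\theta$ has been conjectured to be $r=1-2\theta/\pi$ for every system. We show that the correct law is $\tanh 2r=\cos\theta$ when the bath center frequency vanishes. Otherwise the optimum depends on the system, and the infidelity stays linear in the coupling strength $\Gamma$. We then optimize over general bath states. For any finite system we find the smallest coefficient of $\Gamma$ among all states with $o(1/\Gamma)$ photons. For a qubit, the sign of one commutator decides the outcome. If it is negative, an error of order $\Gamma$ is unavoidable. If it is positive, we construct a state with bounded mean photon number whose infidelity is at most $e^{-c/\Gamma}$. In an explicit example uniform squeezing gives an error of order $\Gamma$, the best Gaussian state gives order $\Gamma^2$, and no state at all beats $e^{-C/\Gamma}$.
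\end{abstract}

\maketitle

\section{Introduction}

Coupling to an environment limits the accuracy of every quantum operation, and an environment with memory cannot in general be described by a Lindblad equation \cite{Vega}. Besides driving the system, one can reduce the damage by preparing the environment. The standard example is the squeezed vacuum, which slows the decay of one component of an atomic dipole \cite{Gardiner,Murch}.

Link \emph{et al.} treated a uniformly squeezed bath with memory \cite{Link}, and Sukharnikov \emph{et al.} recently extended their hierarchy method to more general nonstationary Gaussian baths \cite{Sukh}. Ablimit \emph{et al.} \cite{Ablimit} applied this bath to adiabatic evolution and state transmission, using an approximate master equation. They observed a fidelity peak at squeezing strength $r=1-2\theta/\pi$, conjectured that it is universal, and left its derivation open.

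Complete protection is known in special settings. In the Markov approximation, a time-dependent squeezed vacuum can keep a system pure \cite{Wu}, although states protected in that approximation can decohere once memory is included \cite{Ali}. Squeezed light can cancel Stokes scattering in linearized optomechanics \cite{Stokes}. Drive fields have been optimized for qubit rotations \cite{Drive}, and in the single-mode Jaynes--Cummings model transcoherent states rotate a qubit with no residual entanglement \cite{Goldberg}. We know of no corresponding optimum for an arbitrarily driven system in a continuum with memory and counterrotating terms.

Here we settle the conjecture (Result 1) and find the first-order optimum over bath states (Result 2). Our main result is that a suitable bath state cancels the error of a qubit to all orders, leaving an exponentially small remainder (Result 3). We use no master equation. The idea behind Result 3 comes from microlocal analysis. There, H\"ormander's bracket condition gives approximate null vectors of pseudodifferential operators in finitely many variables, with exponential accuracy in the analytic case \cite{Hormander}. We give a direct construction for the system--bath propagator in Fock space, with explicit constants that do not depend on the number of modes.

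Section~\ref{sec2} sets up the model and proves the three results. Section~\ref{sec3} applies them to the two tasks of Ref.~\cite{Ablimit} and to a pulsed qubit, which shows that the exponential law is sharp. Section~\ref{sec4} concludes.

\section{Non-Markovian infidelity and its minimum}\label{sec2}

\subsection{Model}

A system of dimension $q+1$ couples to finitely many baths through Hermitian operators $L_j$. In the interaction picture of the baths ($\hbar=1$),
\begin{equation}
H_{tot}^I(t)=H_s(t)+g\sum_jL_jX_j(t),\qquad g=\sqrt\Gamma .
\end{equation}
Here $X_j=B_j+B_j^\dagger$ and $B_j(t)=\int d\omega\sqrt{J(\omega)}\,b_j(\omega)e^{-i\omega t}$. As in Ref.~\cite{Ablimit}, the spectrum is a Lorentzian on the real line,
\begin{equation}
J(\omega)=\frac1{2\pi}\frac{\gamma^2}{\gamma^2+(\omega-\omega_0)^2}.
\end{equation}
In every bath state $[X_j(t),X_k(s)]=\delta_{jk}\Omega(t-s)$, with
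\begin{equation}
\Omega(\tau)=-i\gamma e^{-\gamma|\tau|}\sin\omega_0\tau .
\end{equation}
Results 2 and 3 hold, with the same proofs, for any spectrum with $\int J\,d\omega=\gamma/2$, including one confined to positive frequencies.

The Hamiltonian $H_s(t)$ is piecewise continuous and may include finitely many instantaneous pulses. Let $U_s(t)$ be its propagator and $V_j(t)=U_s^\dagger(t)L_jU_s(t)$. Let $W(t,s)$ be the propagator of
\begin{equation}
H(t)=g\sum_jV_j(t)X_j(t),
\end{equation}
and write $W=W(T,0)$ for total time $T$.

The system starts in $|0\rangle$, which we complete to an orthonormal basis $|0\rangle,\dots,|q\rangle$. The bath starts in a state $\phi$. It may correlate different baths, and if it is mixed we use a purification. To isolate the error caused by the bath, we take the target state to be $U_s(T)|0\rangle$. With $F^2$ the final population of that state, the infidelity is
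\begin{equation}
\varepsilon=1-F^2=\sum_{m=1}^q\|M_m\phi\|^2,\qquad M_m=\langle m|W|0\rangle .
\end{equation}
Each $M_m$ is a bounded operator on the bath. Limits $\Gamma\to0$ are taken with $H_s$, $T$, $\gamma$ and $\omega_0$ fixed.

Iterating Duhamel's formula gives
\begin{align}
W={}&\sum_{n<l}(-i)^n\int H(t_1)\cdots H(t_n)\nonumber\\
&+(-i)^l\int W(T,t_1)H(t_1)\cdots H(t_l),\label{dyson}
\end{align}
with integrals over $T>t_1>t_2>\dots>0$. On vectors with fewer than $K$ photons, $X_j(t)$ is bounded by $\sqrt{2\gamma K}$, so the Dyson series converges on all vectors with finitely many photons. We write it as $M_m=\sum_{n\ge1}g^nM_m^{(n)}$. The first term is
\begin{equation}
A_m=M_m^{(1)}=-i\sum_j\int_0^T\ell_{mj}(t)X_j(t)\,dt,
\end{equation}
where $\ell_{mj}(t)=\langle m|V_j(t)|0\rangle$. We assume that not all $\ell_{mj}$ vanish. For a fixed Gaussian state, Eq.~(\ref{dyson}) with $l=2$ gives the usual weak-coupling overlap formula (cf.\ Ref.~\cite{Clausen}),
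\begin{equation}
\varepsilon=\Gamma\sum_m\langle A_m^\dagger A_m\rangle+O(\Gamma^{3/2}).\label{first}
\end{equation}

Our estimates involve the quantities
\begin{equation}
\Lambda=T\sum_j\|L_j\|,\qquad \bar X=\sup_{j,\,0\le t\le T}\|X_j(t)\phi\| .
\end{equation}
A state with mean photon number $\bar n$ has $\bar X^2\le\gamma(2\bar n+1)$.

\subsection{Uniform squeezing}

The bath of Refs.~\cite{Link,Ablimit} is obtained from the vacuum by the substitution $b(\omega)\to ub(\omega)-vb^\dagger(2\omega_0-\omega)$, with $u=\cosh r$ and $v=e^{i\theta}\sinh r$. Put $\beta(t)=e^{i\omega_0t}B(t)$. Since $J$ is symmetric about $\omega_0$, the substitution gives $\beta\to u\beta-v\beta^\dagger$, and hence
\begin{gather}
X(t)\to f(t)\beta(t)+f^*(t)\beta^\dagger(t),\label{sub}\\
f(t)=ue^{-i\omega_0t}-v^*e^{i\omega_0t}.\nonumber
\end{gather}
The correlation function is $\Gamma f(t)f^*(s)k(t-s)$, with $k(\tau)=(\gamma/2)e^{-\gamma|\tau|}$, as in Refs.~\cite{Link,Sukh}. It agrees with Eqs.~(9) and (10) of Ref.~\cite{Ablimit} once the factor $e^{2i\omega_0t}$ in the latter is read as $e^{2i\omega_0s}$, which Hermiticity requires.

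Define $y^\pm_{mj}(t)=e^{\pm i\omega_0t}\ell_{mj}(t)$ and the inner product
\begin{equation}
(y,y')=\sum_{m,j}\int_0^T\!\!\int_0^T y^*_{mj}(t)k(t-s)y'_{mj}(s)\,dt\,ds .
\end{equation}
It is strictly positive because $k$ has a positive Fourier transform. Let $I_\pm=(y^\pm,y^\pm)$, and define $\kappa\in[0,1]$ and $\theta_0$ by
\begin{equation}
\kappa e^{-i\theta_0}=\frac{2(y^+,y^-)}{I_++I_-}.
\end{equation}

\medskip\noindent\textbf{Result 1.} \emph{(i) Let $\omega_0=0$ and $0<\theta<\pi$. At all times and all coupling strengths, the reduced dynamics is that of an unsqueezed bath with coupling}
\begin{equation}
\Gamma_{\rm eff}=\Gamma\sin\theta\,\cosh2(r-r_\theta),\quad \tanh2r_\theta=\cos\theta .\label{eff}
\end{equation}
\emph{(ii) Let $\omega_0$ be arbitrary and $0\le r\le r_{\max}$. As $\Gamma\to0$, the best squeezing strength tends to $\min(r_c,r_{\max})$, where}
\begin{equation}
\tanh2r_c=\max\{0,\kappa\cos(\theta-\theta_0)\}.\label{rc}
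\end{equation}
\emph{If $\omega_0\ne0$, then $\varepsilon\ge c\Gamma$ for small $\Gamma$, with $c>0$ independent of $r$ and $\theta$.}\medskip

For (i), $f$ is constant and its phase can be absorbed in the modes. The coupling is therefore multiplied by $|f|^2=\cosh2r-\sinh2r\cos\theta$, which is Eq.~(\ref{eff}).

For (ii), Eqs.~(\ref{first}) and (\ref{sub}) give $\varepsilon=\Gamma e(r,\theta)+O(\Gamma^{3/2})$ uniformly on the allowed range, with
\begin{align}
e(r,\theta)={}&(uy^+-vy^-,\,uy^+-vy^-)\nonumber\\
={}&\frac{I_++I_-}2\left[\cosh2r-\kappa\sinh2r\cos(\theta-\theta_0)\right]\nonumber\\
&+\frac{I_+-I_-}2 .\label{ert}
\end{align}
This function decreases for $r<r_c$ and increases for $r>r_c$, so the minimizers converge as stated. If $\omega_0\neq0$, the vectors $y^\pm$ are linearly independent, since $e^{2i\omega_0t}$ is not constant on any interval. Then $e(r,\theta)$ is at least the smallest eigenvalue of their Gram matrix, which is positive. This completes the proof.

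For $\omega_0=0$ and $0<\theta<\pi/2$, any fidelity that decreases with the coupling thus peaks at $r_\theta=\frac12\ln\cot(\theta/2)$, whatever the system or target state. At $\theta=3\pi/10$ this is $0.337$, close to but different from the conjectured $0.4$. A counterexample at every coupling strength is the qubit with $H_s=0$ and $L=\sigma^z$, prepared along $x$. Its exact infidelity is $\frac12[1-e^{-2\Gamma e(r,\theta)}]$, which is minimal precisely at $r_c$.

\subsection{A bound for every bath state}

Collect the operators $A_1,\dots,A_q,A_1^\dagger,\dots,A_q^\dagger$ in a vector $\mathcal A$. The commutator matrices
\begin{equation}
\mathcal K_{\mu\nu}=[\mathcal A_\mu,\mathcal A_\nu^\dagger],\qquad D_{mn}=[A_m,A_n^\dagger]
\end{equation}
have numerical entries that do not depend on the bath state. With $\|\cdot\|_1$ the trace norm, define
\begin{equation}
e_*=\tfrac14\|\mathcal K\|_1-\tfrac12\tr D .\label{estar}
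\end{equation}

\medskip\noindent\textbf{Result 2.} \emph{For every bath state and every $\Gamma$,}
\begin{equation}
\varepsilon\ge\Gamma e_*-3q^2\gamma\Lambda^3\bar X\,\Gamma^{3/2}.\label{lower}
\end{equation}
\emph{For each $\eta>0$, a fixed squeezed vacuum of at most $2q$ modes achieves $\varepsilon\le\Gamma(e_*+\eta)$ for small $\Gamma$. Hence $\inf_\phi\varepsilon/\Gamma\to e_*$ whenever the allowed mean photon number obeys $\bar n\to\infty$ and $\Gamma\bar n\to0$.}\medskip

The restriction on $\bar n$ is natural: with $1/\Gamma$ photons, a coherent displacement changes $H_s$ itself by a finite amount. Trace norms of commutator matrices are familiar from Holevo's uncertainty bound and Melin's inequality \cite{Holevo}. To obtain a remainder that is uniform in the bath state, we apply the uncertainty relation to the exact operators $M_m$.

Let $\mathcal M=(M_1,\dots,M_q,M_1^\dagger,\dots,M_q^\dagger)$. The matrices with entries $\langle\mathcal M_\mu\mathcal M_\nu^\dagger\rangle$ and $\langle\mathcal M_\nu^\dagger\mathcal M_\mu\rangle$ are both positive. Call their difference $\mathcal K^\phi$, and its upper left block $D^\phi$. Their traces add up to $4\varepsilon+2\tr D^\phi$, so the triangle inequality gives
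\begin{equation}
\varepsilon\ge\tfrac14\|\mathcal K^\phi\|_1-\tfrac12\tr D^\phi .\label{unc}
\end{equation}

To evaluate $\mathcal K^\phi$, take two copies of the system and one set of baths. Let $W_1$ and $W_2$ be the propagators in which only the first or only the second copy is coupled. Commutators of the $M_m$ are matrix elements of $[W_1,W_2]$. Duhamel's formula gives
\begin{align*}
[W_1,W_2]&=-i\int_0^T\!dt\,W_1(T,t)[H_1(t),W_2]W_1(t,0),\\
[X_j(t),W_2]&=-ig\int_0^T\!ds\,\Omega(t-s)W_2(T,s)V_{j,2}(s)W_2(s,0),
\end{align*}
where the extra subscript labels the copy. Combining them yields an identity between bounded operators,
\begin{align}
[W_1,W_2]={}&-g^2\sum_j\iint dt\,ds\,\Omega(t-s)W_1(T,t)V_{j,1}(t)\nonumber\\
&\times W_2(T,s)V_{j,2}(s)W_2(s,0)W_1(t,0).\label{two}
\end{align}
The operator $W^\dagger$ is the propagator of $-H(T-t)$, so commutators involving $M_m^\dagger$ have the same form.

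Replacing all four propagators in Eq.~(\ref{two}) by the identity gives the corresponding entry of $g^2\mathcal K$. For any unit system vector $\chi$,
\begin{equation}
\|[W_i(t,s)-1]\,\chi\otimes\phi\|\le g\bar X\Lambda\,|t-s|/T .
\end{equation}
We make the replacements from right to left, so that each propagator acts on such a product vector when it is removed. The four time intervals have total length $2T$, and $|\Omega|\le\gamma$. Therefore
\begin{equation}
|\mathcal K^\phi_{\mu\nu}-g^2\mathcal K_{\mu\nu}|\le\delta=2\gamma\Lambda^3\bar Xg^3 .
\end{equation}
Substitution in Eq.~(\ref{unc}) costs at most $(q^2+q/2)\delta$, which proves Eq.~(\ref{lower}).

For attainability, write $A_m=Y_m+iY_{q+m}$ with Hermitian fields $Y_\mu$, and let $[Y_\mu,Y_\nu]=iC_{\mu\nu}$. The matrix $\mathcal K$ is unitarily equivalent to $2iC$. A real orthogonal transformation puts $C$ in block form and gives
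\begin{equation}
\sum_mA_m^\dagger A_m=\sum_kc_k(x_k^2+p_k^2)+\sum_lz_l^2-\tfrac12\tr D .
\end{equation}
Here $(x_k,p_k)$ are canonical pairs, $\sum_kc_k=\frac14\|\mathcal K\|_1$, and the $z_l$ commute with these pairs and with each other. All these fields lie in at most $2q$ bath modes. Complete the pairs to canonical coordinates of those modes, so that the $z_l$ are combinations of the remaining positions. Put each pair in its oscillator ground state and squeeze the remaining positions. The expectation value then approaches $e_*$, and Eq.~(\ref{first}) completes the proof.

\subsection{Exponentially small infidelity}

For a qubit there is a single operator $A$, and $e_*=\max(0,-D)$. With $\hat\ell_j(\omega)=\int_0^T\ell_{1j}(t)e^{-i\omega t}dt$,
\begin{equation}
D=\sum_j\int d\omega\,[J(\omega)-J(-\omega)]\,|\hat\ell_j(\omega)|^2 .
\end{equation}
Thus $D>0$ when the error is caused more easily by absorbing a photon than by emitting one.

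More generally, fix one state $|m\rangle$ of any finite system, drop its index, and suppose that $D=[A,A^\dagger]>0$. Then $a=A/\sqrt D$ obeys $[a,a^\dagger]=1$ and involves at most two bath modes. A Gaussian unitary on those modes turns $a$ into one of a complete set of annihilation operators. Let $\phi_0$ be their vacuum, a squeezed state with finite mean photon number $\bar n_0$, and let $\bar X_0$ be its value of $\bar X$. Since $A\phi_0=0$, this state removes the first-order error by the same interference that cancels Stokes scattering \cite{Stokes}. We now remove all higher orders as well.

\medskip\noindent\textbf{Result 3.} \emph{Suppose $D>0$, and let $\Gamma_0=D/(12\bar X_0\Lambda)^4$. For every $\Gamma\le\Gamma_0$ there is a normalized bath state $\phi_\Gamma$ with}
\begin{equation}
\|M\phi_\Gamma\|^2\le4^{-\Gamma_0/\Gamma}.\label{main}
\end{equation}
\emph{Its mean photon number is bounded and tends to $\bar n_0$ as $\Gamma\to0$. For a qubit, the left-hand side is the whole infidelity.}\medskip

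We call the excitations above $\phi_0$ quanta, and denote their total number by $\mathcal N$. The operator $R=a^\dagger(a^\dagger a+1)^{-1}$ satisfies $aR=1$. For $k\ge1$ define
\begin{equation}
\phi_k=-\frac1{\sqrt D}\,R\sum_{n=2}^{k+1}M^{(n)}\phi_{k+1-n}.\label{rec}
\end{equation}
Since $M^{(1)}=\sqrt D\,a$, this ensures that
\begin{equation}
\sum_{n=1}^{k+1}M^{(n)}\phi_{k+1-n}=0\qquad(k\ge0).\label{cancel}
\end{equation}
By induction, $\phi_k$ contains at most $3k$ quanta, because $3(k+1-n)+n+1\le3k$ for $n\geq2$. For fixed $p$, Eqs.~(\ref{dyson}) and (\ref{cancel}) show that
\begin{equation}
\Phi_p=\sum_{k=0}^pg^k\phi_k
\end{equation}
has $\|M\Phi_p\|^2=O(\Gamma^{p+2})$. To reach Eq.~(\ref{main}) we must let $p$ grow like $1/\Gamma$, which requires control of $\|\phi_k\|$.

\emph{Growth of the coefficients.} Estimating Eq.~(\ref{rec}) in the ordinary norm gives growth like $k!$, which is too fast. A weighted norm reduces this to $\sqrt{k!}$. Fix $k\geq1$, put $K=3k$, and on vectors with at most $K$ quanta define
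\begin{equation}
\|\Phi\|_K=\|w(a^\dagger a)\Phi\|,\qquad w(n)=\sqrt{n!/K^n}.
\end{equation}
Since $K^n/n!\le e^K$, we have $\|\Phi\|\le e^{K/2}\|\Phi\|_K$.

Consider vectors with fewer than $K$ quanta. From $w(n+1)/w(n)=\sqrt{(n+1)/K}$, the operators $a$ and $a^\dagger$ are bounded by $\sqrt K$ in this norm, while $R$ is bounded by $1/\sqrt K$. Each field has the form
\begin{equation}
X_j(t)=za+z^*a^\dagger+c+c^\dagger,\quad |z|^2+[c,c^\dagger]\le\bar X_0^2,
\end{equation}
where $c$ is a combination of the other annihilation operators. Both $c$ and $c^\dagger$ commute with the weight and are bounded by $(K[c,c^\dagger])^{1/2}$. Hence $X_j(t)$ is bounded by $2\sqrt2\,\bar X_0\sqrt K\le3\bar X_0\sqrt K$. With $\lambda=3\bar X_0\Lambda$, it follows that
\begin{equation}
\|M^{(n)}\Phi\|_K\le\frac{(\lambda\sqrt K)^n}{n!}\|\Phi\|_K
\end{equation}
whenever $\Phi$ has at most $K-n$ quanta.

These bounds apply at every step in the construction of $\phi_1,\dots,\phi_k$. The numbers $x_i=K^{-i/2}\|\phi_i\|_K$ therefore obey $x_0=1$ and
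\begin{equation}
x_i\le\frac1{\sqrt D}\sum_{n=2}^{i+1}\frac{\lambda^n}{n!}\,x_{i+1-n}\qquad(1\le i\le k).
\end{equation}
The powers of $K$ have canceled. Put $\xi=\lambda^2/\sqrt D$. We have $\xi\ge\lambda$, because $\sqrt D=\|A^\dagger\phi_0\|\le\bar X_0\Lambda$. Since $\sum_{n\ge2}1/n!<1$, induction gives $x_i\le\xi^i$. Returning to the ordinary norm,
\begin{equation}
\|\phi_k\|\le e^{3k/2}(3k)^{k/2}\xi^k\le(8\xi\sqrt k)^k .\label{growth}
\end{equation}

\emph{Truncation.} Note that $\Gamma_0=(16\xi)^{-2}$, and choose $p=\lfloor\Gamma_0/\Gamma\rfloor\ge1$. Then $\xi g\sqrt p\le1/16$, and $g^k\|\phi_k\|\le2^{-k}$ for all $k\le p$.

Apply Eq.~(\ref{dyson}) to $\phi_k$ with $l=p+2-k$. Summed over $k$, all the polynomial terms cancel by Eq.~(\ref{cancel}). In the remainder, $W(T,t_1)$ is unitary and the fields produce at most $3k+l\le5p$ quanta. Each field is then bounded by $2\bar X_0\sqrt{5p}$ in the ordinary norm, so the remainder is at most
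\begin{equation}
(2\bar X_0\Lambda g\sqrt{5p})^l\,\|\phi_k\|\le4^{-l}\|\phi_k\| .
\end{equation}
Consequently,
\begin{equation}
\|M\Phi_p\|\le\sum_{k=0}^p2^{-k}\,4^{-(p+2-k)}\le2^{-p-3}.
\end{equation}
For $k\geq1$, $\phi_k$ lies in the range of $a^\dagger$ and is orthogonal to $\phi_0$. Thus $\|\Phi_p\|\ge1$, and $\phi_\Gamma=\Phi_p/\|\Phi_p\|$ satisfies Eq.~(\ref{main}).

\emph{Photon number.} Equation~(\ref{growth}) also gives $g^k\|\phi_k\|\le8\xi g\sqrt k\,2^{1-k}$ for $1\le k\le p$. Summing over $k$,
\begin{equation}
\|(\mathcal N+1)^{1/2}(\Phi_p-\phi_0)\|=O(g).
\end{equation}
The physical photon number is bounded by a constant times $\mathcal N+1$, so its mean is bounded and tends to $\bar n_0$. This completes the proof.

Results 2 and 3 give a dichotomy for qubits. If $D>0$, a bounded number of photons makes the error exponentially small. If $D<0$, every state with $o(1/\Gamma)$ photons leaves an error of at least $\Gamma|D|[1-o(1)]$. Exchanging $|0\rangle$ and $|1\rangle$ sends $A$ to $-A^\dagger$ and reverses the sign of $D$. When $D\ne0$, exactly one of two orthogonal initial states can therefore be protected in this way.

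\section{Examples}\label{sec3}

\subsection{Adiabatic evolution}

The first task of Ref.~\cite{Ablimit} is a spin 1 with
\begin{equation}
H_s=(1-x)J_z+xJ_x,\qquad x=t/T,
\end{equation}
and $L=J_x$. The states $|0\rangle,|1\rangle,|2\rangle$ have $J_z=-1,0,1$. We take $\omega_0>0$. Since $V(t)$ is a linear combination of spin components,
\begin{equation}
\langle2|V|0\rangle=0,\qquad\langle2|V|1\rangle=\langle1|V|0\rangle=\ell(t).
\end{equation}
In particular $A_2=0$, and we write $A=A_1$.

The level spacing is $\Delta=[(1-x)^2+x^2]^{1/2}$, and we set $\cos\vartheta=(1-x)/\Delta$. For a smooth nondegenerate family, the adiabatic theorem \cite{Kato} states that each eigenvector is followed up to its dynamical and geometric phases, with uniform error $O(1/T)$. The eigenvectors here are real, so
\begin{equation}
\ell(t)=\frac{\cos\vartheta}{\sqrt2}\,e^{i\int_0^t\Delta\,dt'}+O(1/T).
\end{equation}
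Hence $\ell(t)\ell^*(t-\tau)=\frac12\cos^2\!\vartheta\,e^{i\Delta\tau}+O[(1+\tau^2)/T]$. Integrating against the exponentially decaying kernels gives
\begin{equation}
I_\pm=\pi T\int_0^1\cos^2\!\vartheta\,J(\mp\Delta)\,dx+O(1).
\end{equation}
Since $J(\Delta)>J(-\Delta)$, the commutator $D=I_--I_+$ is positive for large $T$.

In the same way, $(y^+,y^-)$ equals the integral of $e^{-2i\omega_0t}$ times a smooth function of $t/T$, up to $O(1)$. Integration by parts shows that it is $O(1)$. Therefore
\begin{equation}
r_c=O(1/T),\qquad\min_{r,\theta}e(r,\theta)=I_+-O(1/T).
\end{equation}
At nonzero center frequency, uniform squeezing is of almost no use for a slow passage. This effect comes from the factor $e^{-2i\omega_0t}$ in the equal-time correlation function. It is absent from the closed equations of Ref.~\cite{Ablimit}, which evaluate that function at $t=0$.

Tailored states do much better. For the same passage with a spin $1/2$, $\ell$ is divided by $\sqrt2$. Thus $D>0$ for large $T$, and Result 3 makes the entire infidelity exponentially small.

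For spin 1, Result 3 suppresses the population of $|1\rangle$, but the bath also mediates a transition to $|2\rangle$. Its second-order amplitude is
\begin{gather}
M_2^{(2)}=-\int_{t>s}\ell(t)\ell(s)X(t)X(s)=\tfrac12A^2+\zeta,\\
\zeta=-\frac12\int_{t>s}\ell(t)\ell(s)\Omega(t-s).
\end{gather}
We claim that if $D>0$, then for any fixed photon budget $\bar n>\bar n_0$,
\begin{equation}
\lim_{\Gamma\to0}\ \inf_\phi\ \varepsilon/\Gamma^2=|\zeta|^2 .\label{spin1}
\end{equation}

The state $\Phi_1=\phi_0+g\phi_1$ built for $m=1$ attains this value. Indeed, $M_1\Phi_1=O(g^3)$ and $M_2\Phi_1=g^2\zeta\phi_0+O(g^3)$.

For the lower bound, let $\Pi_K$ project on at most $K$ photons. Apply Eq.~(\ref{dyson}) to $W^\dagger$ and take adjoints. For fixed $K$ this gives, in operator norm,
\begin{align}
\Pi_{K+1}M_1&=g\Pi_{K+1}A+O(g^2),\\
\Pi_KM_2&=g^2\Pi_K(\tfrac12A^2+\zeta)+O(g^3).
\end{align}
We may assume $\varepsilon\le|\zeta|^2\Gamma^2$. The first line then gives $\|\Pi_{K+1}A\phi\|=O(g)$, and hence $\|\Pi_KA^2\phi\|=O(g)$. The second line and Markov's inequality give
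\begin{equation}
\sqrt\varepsilon\ge g^2|\zeta|\sqrt{1-\bar n/K}-O(g^3).
\end{equation}
Letting $\Gamma\to0$ and then $K\to\infty$ proves Eq.~(\ref{spin1}).

The constant $\zeta$ vanishes only at isolated values of $\omega_0$. It is an entire function of $\omega_0$, proportional to the sine transform of $e^{-\gamma\tau}\int_0^{T-\tau}\ell(s+\tau)\ell(s)\,ds$. The last integral is not identically zero, since its even extension in $\tau$ has Fourier transform $\hat\ell(\omega)\hat\ell(-\omega)$, a product of nonzero entire functions.

\subsection{Quantum state transmission}

The second task uses the chain
\begin{equation}
H_s=-\sum_{j=1}^{N-1}(\sigma_j^x\sigma_{j+1}^x+\sigma_j^y\sigma_{j+1}^y),
\end{equation}
with one excitation initially on site 1. We take $L_j=\sigma_j^z$, so the dynamics stays in the one-excitation sector.

Multiply the state of site $j$ by $i^{j-1}$. Then $U_s(t)=e^{ht}$ is real orthogonal, with $h_{j+1,j}=-h_{j,j+1}=2$. Writing $\psi_j=(U_s)_{j1}$, we have $\ell_{mj}=2(U_s)_{jm}\psi_j$ for $m=2,\dots,N$, up to an overall sign. These functions are real, so $A_m^\dagger=-A_m$. It follows that $D$ is antisymmetric and $\|\mathcal K\|_1=2\|D\|_1$. Result 2 becomes
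\begin{equation}
e_*=\tfrac12\|D\|_1,\quad D_{mn}=\sum_j\iint\ell_{mj}(t)\ell_{nj}(s)\Omega(t-s).
\end{equation}

Consider a broadband bath, $\gamma\to\infty$, with $\omega_0\ne0$ fixed. Since $\Omega$ is odd, $D_{mn}$ is the integral over $t>s$ of $\Omega(t-s)$ times
\begin{equation}
\sum_j[\ell_{mj}(t)\ell_{nj}(s)-\ell_{mj}(s)\ell_{nj}(t)].
\end{equation}
With $\tau=t-s$ and $\Xi=\mathrm{diag}(\psi_j^2)$, this sum equals $-4\tau[U_s^{\sf T}\{h,\Xi\}U_s]_{mn}+O(\tau^2)$. Using $\int_0^\infty\tau\Omega\,d\tau=-2i\omega_0/\gamma^2+O(\gamma^{-4})$, we find
\begin{equation}
D_{mn}=\frac{8i\omega_0}{\gamma^2}\int_0^T[U_s^{\sf T}\{h,\Xi\}U_s]_{mn}\,dt+O(\gamma^{-3}).
\end{equation}
Thus $e_*=O(\gamma^{-2})$ for every chain length. In the same limit the Gram matrix of $y^\pm$ tends to their $L^2$ Gram matrix, which is nonsingular, so $\min e(r,\theta)$ stays bounded away from zero. The optimal state beats the best uniform squeezing by a factor that grows at least as $\gamma^2$.

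For $N=3$ the transfer is perfect at $T=\pi/(2\sqrt2)$, with $\psi_1=\cos^2(\sqrt2t)$ and $\psi_3=\sin^2(\sqrt2t)$. The matrix $\{h,\Xi\}$ acts as the cross product with $2(1-\psi_1^2,\,0,\,1-\psi_3^2)$. The $(3,2)$ entry of the integrand is the scalar product of this vector with $\psi$, namely $6\psi_1\psi_3$, whose time average is $3/4$. Therefore
\begin{equation}
e_*=\frac{6|\omega_0|T}{\gamma^2}+O(\gamma^{-3}).
\end{equation}
For comparison, the vacuum coefficient tends to $4\int_0^T(1-\sum_j\psi_j^4)\,dt=23T/16$.

\subsection{A pulsed qubit}

The last example shows that the exponential law in Result 3 cannot be improved in general, and that Gaussian states cannot reach it. Take $L=\sigma^z$ and $H_s=0$, apart from a Hadamard pulse at $T/2$. Let $0<\omega_0T\le\pi$, and let $|0\rangle$ have Bloch vector $(1,1,1)/\sqrt3$. We show that, as $\Gamma\to0$, the minimal infidelity is
\begin{equation}
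\inf_\phi\varepsilon=\begin{cases}\Theta(\Gamma),&\text{uniform squeezing},\ r\le r_{\max},\\
\Theta(\Gamma^2),&\text{Gaussian states, fixed }\bar n>\bar n_0,\\
e^{-\Theta(1/\Gamma)},&\text{all states}.\end{cases}\label{tiers}
\end{equation}
Here $\Theta$ denotes upper and lower bounds with positive constants. The first line follows from Result 1.

Define $Q=\int_0^{T/2}X\,dt$ and $P=\int_{T/2}^TX\,dt$. Then $[Q,P]=is_0$, where
\begin{equation}
s_0=\gamma\int_0^{T/2}\!dt\int_{T/2}^T\!dt'\,e^{-\gamma(t'-t)}\sin\omega_0(t'-t)>0 .
\end{equation}
On each half of the evolution $V$ is constant and $V^2=1$. Up to an overall phase, which we drop,
\begin{equation}
W=e^{-ig\sigma^xP}e^{-ig\sigma^zQ}.
\end{equation}
Thus $A=-i(\langle1|\sigma^z|0\rangle Q+\langle1|\sigma^x|0\rangle P)$, and $D=2s_0\langle0|\sigma^y|0\rangle=2s_0/\sqrt3>0$. The state $\phi_0$ and Result 3 supply the remaining upper bounds in Eq.~(\ref{tiers}).

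\emph{Gaussian lower bound.} Gaussian states with bounded $\bar n$ have uniformly bounded moments. On such states,
\begin{equation}
M=g\sqrt D\,a+g^2M'+O(g^3),\qquad M'=i\langle1|\sigma^y|0\rangle PQ .
\end{equation}
Both $P$ and $Q$ are nonzero Hermitian combinations of $a$ and $a^\dagger$. Hence the matrix element $\mu={}_a\langle2|M'|0\rangle_a$ between number states of $a$ is nonzero.

We may assume $\varepsilon\le\Gamma^2$, which implies $\langle a^\dagger a\rangle=O(g^2)$. The mean of $a$ and all its normally ordered pair contractions are then $O(g)$. Each term in Wick's expansion of $\langle a^{\dagger3}a^3\rangle$ has at least three such factors, so the probability of three quanta is $O(g^3)$.

Now project $M\phi$ onto $|2\rangle_a$. The term $g\sqrt D\,a$ contributes $O(g^{5/2})$. Since mode $a$ tends to its vacuum, the term $g^2M'$ contributes $g^2[|\mu|+o(1)]$. Hence $\varepsilon\ge[|\mu|^2-o(1)]\Gamma^2$.

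\emph{Lower bound for all states.} Let $\Pi^x_\alpha$ and $\Pi^z_\beta$, with $\alpha,\beta=\pm1$, be the spectral projectors of $\sigma^x$ and $\sigma^z$. Set $y=gQ$ and
\begin{equation}
f_\alpha(y)=\sum_\beta c_{\alpha\beta}e^{-i\beta y},\qquad c_{\alpha\beta}=\langle1|\Pi_\alpha^x\Pi^z_\beta|0\rangle .
\end{equation}
The coefficients have moduli
\begin{equation}
|c_{\alpha\beta}|^2=\tfrac18(1-\alpha/\sqrt3)(1+\beta/\sqrt3).
\end{equation}
Both $f_\pm$ are therefore bounded away from zero. With $G=f_+/f_-$, we can write
\begin{equation}
M=e^{igP}(1+\mathcal T)f_-(y),\qquad\mathcal T=e^{-2igP}G(y).\label{fact}
\end{equation}
The function $\ln|G|$ is smooth and $\pi$-periodic. By Jensen's formula, its mean is $\ln|c_{++}/c_{-+}|<0$.

Since $e^{2igP}ye^{-2igP}=y+2\Gamma s_0$,
\begin{equation}
\ln\|\mathcal T^n\|\le\sup_y\sum_{k=0}^{n-1}\ln|G(y+2k\Gamma s_0)| .
\end{equation}
For $n=\lceil\pi/(2\Gamma s_0)\rceil$, the right-hand side is a Riemann sum over one period. It equals $n\ln|c_{++}/c_{-+}|+O(1)$, so $\|\mathcal T^n\|\le1/2$ for small $\Gamma$. Summing the Neumann series in blocks of $n$ terms gives
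\begin{equation}
\|(1+\mathcal T)^{-1}\|\le2\sum_{k=0}^{n-1}\sup_y|G(y)|^k\le e^{C'/\Gamma}.
\end{equation}
By Eq.~(\ref{fact}), $\varepsilon\ge e^{-C/\Gamma}$ for every bath state, with no restriction on the photon number. This completes the proof of Eq.~(\ref{tiers}).

\section{Conclusions}\label{sec4}

The conjectured law $r=1-2\theta/\pi$ is not exact. It is replaced by $\tanh2r=\cos\theta$ at zero center frequency, and by the system-dependent Eq.~(\ref{rc}) at weak coupling in general. At nonzero center frequency, uniform squeezing changes only the prefactor of an error linear in $\Gamma$.

Over all bath states with $o(1/\Gamma)$ photons, the best prefactor is Eq.~(\ref{estar}). For a qubit with $D>0$, a bath state with bounded mean photon number reduces the error to $e^{-c/\Gamma}$, and the pulsed example shows that this form is optimal. For the three-level adiabatic passage the optimum is $|\zeta|^2\Gamma^2$. For the dephased spin chain it remains linear in $\Gamma$ in general, but improves on uniform squeezing by at least a factor of order $\gamma^2$ in a broadband bath.

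The protecting states depend on the initial state of the system and on the protocol. The constant $\Gamma_0$ is conservative, and Eq.~(\ref{main}) gives no estimate at the value $\Gamma=0.3$ used in Ref.~\cite{Ablimit}. Finding the sharp constant in the exponent, and a practical way to prepare the states of Eq.~(\ref{rec}), remain open problems.

\end{document}
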